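\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{conj}[teo]{Conjecture}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exam}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\newtheorem{nota}[teo]{Notation}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\vp}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\Gan}{\Gamma^{(n)}}
\newcommand{\Xg}{X_{\Gamma}}
\DeclareMathOperator{\Nash}{Nash}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of Yasuda's conjecture on the higher Nash blowup of toric curves}
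\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ch\'avez-Mart\'inez, Duarte and Giles Flores that
determines the semigroup of the higher Nash blowup of a toric curve. A change of generators in
the module of rows of the higher-order Jacobian matrix reduces the theorem to the Vandermonde
determinant. We then use the same change of generators to recover their logarithmic Jacobian
ideal in any dimension and their non-monomial counterexamples.
\end{abstract}

\section*{Introduction}

The Nash blowup of order $n$ of a variety is the closure of the graph of the map that assigns to
each non-singular point its tangent space of order $n$ (\cite{No,OZ,Y1}). In \cite{Y1}, T. Yasuda
showed that, in characteristic zero, this modification desingularizes a curve once $n$ is large.
In \cite{Y2}, he proposed a formula for every $n$: if a formal curve has semigroup
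$\{0=s_0<s_1<\cdots\}$, then the semigroup of its Nash blowup of order $n$ should be generated by
the differences $s_m-s_l$ with $l\leq n<m$.

E. Ch\'avez-Mart\'inez, D. Duarte and A. Giles Flores proved this formula for toric curves and
disproved it in general (\cite{CDG}). Theirs is the only earlier proof of the toric case that we
know. It examines individual maximal minors of a higher-order Jacobian matrix, for which no
vanishing criterion is available. One inclusion of semigroups is therefore obtained through a
row-reduction algorithm, and the other through the construction of special sets of rows with
non-zero determinant.

In this paper we prove the same theorem without either step. The blowup depends only on the
\emph{module} generated by the rows of the matrix over the coordinate ring of the curve. For a
toric curve, this module is also generated by the vectors $t^c(c,c^2,\ldots,c^n)$, where $c$ runs
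over the non-zero elements of the semigroup. Any $n$ of these vectors have a non-zero Vandermonde
determinant, and Yasuda's generator $s_m-s_l$ results from exchanging $s_l$ for $s_m$ in
$\{s_1,\ldots,s_n\}$.

The ingredients have the following sources. The matrix, up to a change of local parameter, and
the use of a minor of least order come from \cite{CDG}. The module of rows is an image of the
module of principal parts, whose two sets of generators used here are standard. That the top
exterior power of the latter defines the higher Nash blowup is due to Oneto--Zatini and Yasuda
(\cite{OZ}, \cite[Corollary 1.9]{Y1}). The evaluation of Wronskians by Vandermonde determinants is
classical (see \cite{BD}). Sums of lattice points with non-zero jet determinant appear in the
study of Gauss maps of projective toric varieties (\cite{FI,DJL}). Our contribution is the
observation that changing generators \emph{before} taking minors makes the combinatorial
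difficulties disappear. The proof starts from the definition of the blowup and uses no result of
these papers.

In section 1 we describe the higher Nash blowup of a parametrized curve and make the change of
generators. Section 2 contains the proof of the conjecture for toric curves, which is complete at
the end of subsection \ref{s. proof}, followed by some complements. In section 3 we give a short
verification of the counterexamples of \cite{CDG}.

\medskip
\noindent\textbf{Convention: }The field $\K$ is algebraically closed and has characteristic zero,
and $n\geq1$ is a fixed integer. All semigroups contain $0$.

\section{Higher Nash blowup of parametrized curves}

In this section we express the higher Nash blowup through the maximal minors of a matrix, and then
we replace these minors by Wronskians.

\begin{nota}\label{main not}
We fix polynomials $g_1,\ldots,g_r\in t\K[t]$ with no common zero other than $0$, such that
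$\K(g_1,\ldots,g_r)=\K(t)$.
\begin{itemize}
\item $\vp:=(g_1,\ldots,g_r):\K\to\K^r$ and $X:=\vp(\K)$. Thus $X$ is a curve with coordinate ring
$R:=\K[g_1,\ldots,g_r]$, and $\vp:\K\to X$ is finite and birational.
\item $\Ga:=\{\ord f\mid f\in R\setminus\{0\}\}=\{0=s_0<s_1<\cdots\}$ is the semigroup of $X$ at
the origin. Here $\ord$ is the order at $t=0$. We put $\sigma:=s_1+\cdots+s_n$.
\item $\Lambda:=\{\beta\in\N^r\mid 1\leq|\beta|\leq n\}$, where $|\beta|=\beta_1+\cdots+\beta_r$.
\end{itemize}
\end{nota}

\subsection{The higher-order Jacobian matrix}

Let $Y_1,\ldots,Y_r$ be the coordinates of $\K^r$ and let $\m_p\subset R$ be the ideal of a point
$p\in X$. The classes of the products $(Y-p)^{\beta}$, $\beta\in\Lambda$, span $\m_p/\m_p^{n+1}$.
Evaluation on these classes embeds $T^n_pX:=(\m_p/\m_p^{n+1})^{\vee}$ in $\K^{\Lambda}$. This
subspace has dimension $n$ if $p$ is non-singular.

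\begin{defi}[{\cite[Definition 3.2]{CDG}, after \cite{No,OZ,Y1}}]\label{d. Nash}
The \textit{Nash blowup of order $n$} of $X$, written $\Nash_n(X)$, is the closure in
$X\times\Gr(n,\K^{\Lambda})$ of the graph of the morphism $p\mapsto T^n_pX$, defined on the
non-singular locus. By the Pl\"ucker embedding, we regard it as a subvariety of $X\times\PP^N$.
\end{defi}

We take Taylor expansions by substituting $te^u$ for $t$. Let $E:=\K[t][u]/(u^{n+1})$, and for
$f\in\K[t]$ put $\tilde f:=f(te^u)\in E$. The map $f\mapsto\tilde f$ is a homomorphism of
$\K$-algebras. We also use the $\K[t]$-linear map
$$\rho:E\to\K[t]^n,\qquad \sum_{j=0}^n h_j\frac{u^j}{j!}\mapsto(h_1,\ldots,h_n).$$

\begin{defi}
For $\beta\in\N^r$, let
$w_{\beta}:=(\tilde g_1-g_1)^{\beta_1}\cdots(\tilde g_r-g_r)^{\beta_r}\in E$.
We denote by $D$ the matrix with rows $\rho(w_{\beta})$, $\beta\in\Lambda$, by $\Delta_J$ its
$n\times n$ minors ($J\subset\Lambda$, $|J|=n$), and by $\I$ the $R$-submodule of $\K[t]$ that
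these minors generate.
\end{defi}

\begin{lem}\label{l. chart}
The minors $\Delta_J$ are not all zero. Let $\Delta$ be a non-zero one of least order, and let
$U\subset\Nash_n(X)$ be the affine open set where the corresponding Pl\"ucker coordinate does not
vanish. Then $U$ has coordinate ring $R[\Delta^{-1}\I]\subset\K(t)$ and contains the unique point
over the origin. If $\Delta$ is a scalar multiple of a power of $t$, then $U=\Nash_n(X)$.
\end{lem}
\begin{proof}
For all but finitely many $x\in\K\setminus\{0\}$, the map $\vp$ identifies the local ring of $\K$
at $x$ with that of $X$ at $p=\vp(x)$. Since $xe^u-x$ has order one in $u$, the substitution
$f\mapsto f(xe^u)$ is then an isomorphism $R/\m_p^{n+1}\cong\K[u]/(u^{n+1})$. It sends
$(Y-p)^{\beta}$ to $w_{\beta}|_{t=x}$. Hence the columns of $D(x)$ form a basis of $T_p^nX$, and
the $\Delta_J(x)$ are the Pl\"ucker coordinates of this space.

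Let $\delta$ be the greatest common divisor of the $\Delta_J$ in $\K[t]$. The morphism
$$\psi:=\big(\vp,[\Delta_J/\delta]_J\big):\K\to X\times\PP^N$$
is finite because $\vp$ is. Its image is thus a closed irreducible curve, which agrees with the
graph in definition \ref{d. Nash} outside a finite set. So $\psi(\K)=\Nash_n(X)$. The affine
coordinates of $U$ are the functions $g_i$ and $\Delta_J/\Delta$, which generate
$R[\Delta^{-1}\I]$. Finally, $\psi(0)\in U$ since $\ord\Delta=\ord\delta$, and $\psi(x)\in U$
whenever $\Delta(x)\neq0$.
\end{proof}

\subsection{A change of generators}

For $f_1,\ldots,f_n\in\K[t]$, let $W(f_1,\ldots,f_n)$ be the determinant with rows
$\rho(\tilde f_1),\ldots,\rho(\tilde f_n)$. This is the Wronskian
$\det\big((t\frac{d}{dt})^jf_i\big)_{1\leq i,j\leq n}$, and it is $\K$-multilinear in the $f_i$.
If $f=t^c$, then $\tilde f=t^ce^{cu}$ and $\rho(\tilde f)=t^c(c,c^2,\ldots,c^n)$. Vandermonde's
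formula gives
\begin{equation}\label{e. Vandermonde}
W(t^{c_1},\ldots,t^{c_n})=c_1\cdots c_n\prod_{i<j}(c_j-c_i)\cdot t^{c_1+\cdots+c_n}.
\end{equation}

\begin{pro}\label{p. generators}
The $R$-module $\I$ is generated by the $W(f_1,\ldots,f_n)$ with $f_1,\ldots,f_n\in R$.
\end{pro}
\begin{proof}
Since $g_i\in R$, we have an equality of $R$-subalgebras of $E$:
$$M:=R[\tilde g_1-g_1,\ldots,\tilde g_r-g_r]=R[\tilde g_1,\ldots,\tilde g_r].$$
By the first expression, $M$ is generated as an $R$-module by the $w_{\beta}$, $\beta\in\N^r$.
Now $\rho(w_0)=\rho(1)=0$, and $w_{\beta}=0$ for $|\beta|>n$ because $u$ divides each
$\tilde g_i-g_i$. So the rows of $D$ generate $\rho(M)$.

By the second expression, $M$ is generated as an $R$-module by the $\tilde f$, $f\in R$. So the
vectors $\rho(\tilde f)$ generate $\rho(M)$ as well. As the determinant is $R$-multilinear, the
$n\times n$ determinants formed from either set of generators generate the same $R$-module.
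\end{proof}

\section{The semigroup of the higher Nash blowup of a toric curve}

In this section $g_i=t^{a_i}$, where $a_1,\ldots,a_r$ are positive integers with greatest common
divisor $1$. Then $\Ga$ is generated by the $a_i$, the ring $R=\K[\Ga]$ has basis
$\{t^c\mid c\in\Ga\}$, and $X=\Xg$ is the toric curve of $\Ga$. Yasuda's statement, which was made
for all formal curves, is the following.

\begin{conj}[{\cite[Conjecture 5.6]{Y2}}]\label{conj}
If a formal curve has semigroup $\Ga=\{0=s_0<s_1<\cdots\}$, then its Nash blowup of order $n$ has
semigroup
$$\Gan:=\langle s_m-s_l\mid 0\leq l\leq n<m\rangle.$$
\end{conj}

\subsection{Proof of the conjecture in the toric case}\label{s. proof}

\begin{teo}[{\cite[Theorem 4.15]{CDG}}]\label{main t}
The curve $\Nash_n(\Xg)$ is affine, with coordinate ring $\K[\Gan]\subset\K[t]$. In particular,
its semigroup is $\Gan$.
\end{teo}
\begin{proof}
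Let $C$ run over the $n$-element subsets of $\Ga\setminus\{0\}$, and write $m_C$ for the sum of
the elements of $C$. The least of these sums is $\sigma$, attained at $C_0:=\{s_1,\ldots,s_n\}$.
Let $\Ga'$ be the semigroup generated by $\Ga$ and all the numbers $m_C-\sigma$.

\medskip
\noindent\textit{Step I: the coordinate ring is $\K[\Ga']$.} By proposition \ref{p. generators},
the multilinearity of $W$ and (\ref{e. Vandermonde}),
$$\I=\sum_C R\,t^{m_C}.$$
So the least order of a non-zero maximal minor of $D$ is $\sigma$. Since
$\tilde g_i-g_i=t^{a_i}(e^{a_iu}-1)$, each row of $D$ is a power of $t$ times a constant vector,
and each minor is a scalar multiple of a power of $t$. Hence lemma \ref{l. chart} applies with
$\Delta$ a scalar multiple of $t^{\sigma}$. It shows that $\Nash_n(\Xg)$ is affine with coordinate
ring $R[t^{-\sigma}\I]=\K[\Ga']$.

\medskip
\noindent\textit{Step II: $\Ga'=\Gan$.} Let $l\leq n<m$. If $l=0$, then $s_m-s_l\in\Ga$. If
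$l\geq1$, then $s_m-s_l=m_C-\sigma$ for $C=(C_0\setminus\{s_l\})\cup\{s_m\}$. Thus
$\Gan\subset\Ga'$.

Conversely, a non-zero $c\in\Ga$ equals $(s_n+c)-s_n$, so it lies in $\Gan$. Given $C$, pair off
the elements of $C\setminus C_0$ with those of $C_0\setminus C$ in any way. This writes
$m_C-\sigma$ as a sum of differences $s_m-s_l$ with $l\leq n<m$. Thus $\Ga'\subset\Gan$.
\end{proof}

\begin{rem}
As in \cite{CDG}, we have worked with the affine curve. If $\hat X$ is the completion of a variety
$X$ at a point, then $\Nash_n(\hat X)\cong\Nash_n(X)\times_X\hat X$ (\cite[Corollary 1.12]{Y1}).
In the formal setting, the theorem therefore reads
$\Nash_n(\Spec\K[[\Ga]])\cong\Spec\K[[\Gan]]$.
\end{rem}

\subsection{Consequences and toric varieties of higher dimension}

We first deduce the toric case of Yasuda's regularity criterion (\cite{Y1}) and the analogue of
Nobile's theorem.

\begin{coro}[{\cite[Corollaries 4.19 and 4.20]{CDG}}]
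The curve $\Nash_n(\Xg)$ is non-singular exactly when $s_n+1\in\Ga$. It is isomorphic to $\Xg$
exactly when $\Xg$ is non-singular.
\end{coro}
\begin{proof}
The least positive element of $\Gan$ is $s_{n+1}-s_n$, which gives the first statement. If
$\Ga=\N$, then $\Gan=\N$. Otherwise, let $F:=\max(\N\setminus\Ga)$. Then $s_n+F\in\Ga$, so
$F\in\Gan\setminus\Ga$. The rings $\K[\Ga]\subsetneq\K[\Gan]$ have different finite codimensions
in their normalization $\K[t]$, so they are not isomorphic.
\end{proof}

The change of generators works in any dimension. Suppose that $a_1,\ldots,a_r$ generate the group
$\Z^d$. Let $\Ga$ be the semigroup they generate, $R=\K[\Ga]$ and $\Xg=\Spec R\subset\K^r$. The
spaces $T^n_p\Xg$ at non-singular points now have dimension $\lambda:=\binom{n+d}{d}-1$, and
$\Nash_n(\Xg)$ is defined as before, using $\Gr(\lambda,\K^{\Lambda})$. Below, $\alpha$ runs over
the $\lambda$ elements of $\N^d$ with $1\leq|\alpha|\leq n$.

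\begin{pro}
$\Nash_n(\Xg)$ is the blowup of $\Xg$ along the ideal
$$\big\langle t^{c_1+\cdots+c_{\lambda}}\mid c_1,\ldots,c_{\lambda}\in\Ga,\
\det(c_i^{\alpha})_{i,\alpha}\neq0\big\rangle.$$
\end{pro}
\begin{proof}
Take $E=\K[t_1^{\pm1},\ldots,t_d^{\pm1}][u_1,\ldots,u_d]/(u_1,\ldots,u_d)^{n+1}$ and
$\tilde f=f(t_1e^{u_1},\ldots,t_de^{u_d})$, and let $\rho$ list the coefficients of the
$u^{\alpha}/\alpha!$. Define $D$ as before, with $g_i=t^{a_i}$. Its row $\beta$ is $t^{A\beta}$
times a constant vector, where $A\beta:=\sum_i\beta_ia_i$, so its maximal minors lie in $R$. As in
the first paragraph of the proof of lemma \ref{l. chart}, they are the Pl\"ucker coordinates of
$T^n_p\Xg$ on the torus. The closure of the graph is therefore the blowup of the ideal $\I$ that
they generate. The proof of proposition \ref{p. generators} applies unchanged, and shows that $\I$
is generated by the $\lambda\times\lambda$ determinants of the vectors
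$\rho(t^ce^{c\cdot u})=t^c(c^{\alpha})_{\alpha}$, $c\in\Ga$.
\end{proof}

\begin{rem}
The ideal $\I$ is generated by the monomials $t^{\sum_{\beta\in J}A\beta}$, for the sets $J$ whose
Pl\"ucker coordinate is not identically zero. It is thus the logarithmic Jacobian ideal of order
$n$ that appears in \cite[Theorem 3.9]{CDG}. The formula above involves only $\Ga$, so it also
proves that this ideal is independent of the generators $a_i$ (\cite[Theorem 3.12]{CDG}).
\end{rem}

\section{The non-monomial counterexamples}

In this section we verify that conjecture \ref{conj} fails for every $n$. The curves, and the
function that detects the failure, are those of \cite[Section 5]{CDG}.

We return to notation \ref{main not}. Let $\OO\subset\K(t)$ be the local ring of $\Nash_n(X)$ at
the point over the origin. The semigroup of $\Nash_n(X)$ is the set of orders of the non-zero
elements of $\OO$.

\begin{lem}\label{l. quotients}
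Let $f_1,\ldots,f_n\in R$ have orders $s_1,\ldots,s_n$. Then, for all $h_1,\ldots,h_n\in R$,
$$W(h_1,\ldots,h_n)/W(f_1,\ldots,f_n)\in\OO.$$
\end{lem}
\begin{proof}
By (\ref{e. Vandermonde}) and multilinearity, if the arguments of $W$ have distinct positive
orders, then $\ord W$ is the sum of these orders. Any non-zero $W(h_1,\ldots,h_n)$ is brought to
this form, without changing its value, by removing the constant terms of the $h_i$ and applying
Gaussian elimination over $\K$. Its order is therefore at least $\sigma$, while
$W(f_1,\ldots,f_n)$ has order $\sigma$. By proposition \ref{p. generators}, the minor $\Delta$ of
lemma \ref{l. chart} has order $\sigma$, and both $W(h_1,\ldots,h_n)/\Delta$ and
$W(f_1,\ldots,f_n)/\Delta$ lie in $\OO$. The latter has order $0$, so it is a unit.
\end{proof}

\begin{exam}
Let $g_1=t^4$ and $g_2=t^{4n+2}+t^{4n+3}$. No non-trivial automorphism of the Galois extension
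$\K(t)/\K(t^4)$ fixes $g_2$, so $\K(g_1,g_2)=\K(t)$.

Modulo $t^{4n+6}$, the ring $R$ is spanned by $1,g_1,\ldots,g_1^n,g_2,g_1^{n+1}$, which have the
distinct orders $0,4,\ldots,4n,4n+2,4n+4$. Hence $s_l=4l$ for $l\leq n$, and every odd element of
$\Ga$ is at least $4n+7$. Every odd generator of $\Gan$ is then at least $7$, so $5\notin\Gan$.

On the other hand, by lemma \ref{l. quotients} and (\ref{e. Vandermonde}), $\OO$ contains
$$h:=\frac{W(g_1,\ldots,g_1^{n-1},g_2)}{W(g_1,\ldots,g_1^{n-1},g_1^n)}=at^2+bt^3,
\qquad a,b\in\K\setminus\{0\}.$$
It also contains $h^2-a^2g_1=2abt^5+b^2t^6$. Thus $5$ belongs to the semigroup of $\Nash_n(X)$,
which is therefore different from $\Gan$.
\end{exam}

\end{document}
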